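\documentclass{amsart}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\title{An elementary proof of the $A_2$ Rogers--Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive all five $A_2$ Rogers--Ramanujan identities from the finite
$q$-binomial theorem and the $q$-Vandermonde sum. The point is that their double
sums can be rewritten as an ordinary Bailey chain of length four.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$,
$(a_1,\ldots,a_j;q)_n=\prod_i(a_i;q)_n$ and $(q)_n=(q;q)_n$.
The Rogers--Ramanujan identities
\[
\sum_{n\ge0}\frac{q^{n^2+in}}{(q)_n}=\frac1{(q^{1+i},q^{4-i};q^5)_\infty}
\qquad(i=0,1)
\]
have a well-known short proof \cite{Br}. One iterates a limiting case of the
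$q$-Vandermonde sum, a process called the Bailey chain \cite{And84}, and then
applies Jacobi's triple product identity. This note gives a proof of the same kind
for their $A_2$ analogues. Throughout, $1/(q)_n=0$ for $n<0$, and
$\gauss nk$ equals $(q)_n/((q)_k(q)_{n-k})$ if $0\le k\le n$ and is zero otherwise.

\begin{thm}\label{main}
For $|q|<1$,
\begin{align*}
S_1&:=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2+n+k}}{(q)_n}\gauss{2n}{k}
 =\frac1{(q^2,q^3,q^3,q^4,q^4,q^5;q^7)_\infty},\\
S_2&:=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2+k}}{(q)_n}\gauss{2n}{k}
 =\frac1{(q,q^2,q^3,q^4,q^5,q^6;q^7)_\infty},\\
S_3&:=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2+n}}{(q)_n}\gauss{2n+1}{k}
 =\frac1{(q,q^2,q^3,q^4,q^5,q^6;q^7)_\infty},\\
S_4&:=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2+k}}{(q)_n}\gauss{2n+1}{k}
 =\frac1{(q,q^2,q^2,q^5,q^5,q^6;q^7)_\infty},\\
S_5&:=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2}}{(q)_n}\gauss{2n}{k}
 =\frac1{(q,q,q^3,q^4,q^6,q^6;q^7)_\infty}.
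\end{align*}
\end{thm}

Andrews, Schilling and Warnaar \cite{ASW} evaluated $S_1$, $S_2$, $S_3$ and $S_5$
using their $A_2$ Bailey lemma, a supernomial identity and the $A_2$ Macdonald
identity. Warnaar later approached this method through Hall--Littlewood functions
\cite{W06} and extended it considerably \cite{W23,WT}. The value of $S_4$ was
conjectured by Feigin, Foda and Welsh \cite{FFW}. Corteel and Welsh
\cite[Theorem~1.1]{CW} proved the whole theorem by solving a system of
$q$-difference equations for cylindric partitions and invoking Borodin's product
formula \cite{Bor}. Kanade and Russell \cite{KR} solved the same system in another
form, and their conjecture for higher moduli is settled in \cite{WT,CNTW}.

These proofs all depend on the $A_2$ Macdonald identity or on Borodin's formula.
Ours uses neither, and has no $A_2$ Bailey pairs and no system of $q$-difference
equations. It starts from a transformation of the double sums. Let $\mathcal M$ be
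the set of quadruples $M_1\ge M_2\ge M_3\ge M_4\ge0$ whose entries lie all in
$\mathbb Z$ or all in $\mathbb Z+\frac12$. For a function $\varphi$ on
$\mathcal M$, put
\[
\br{\varphi}=\sum_{M\in\mathcal M}
\frac{\varphi(M)\,q^{M_1^2+M_2^2+M_3^2+M_4^2}}
{(q)_{M_1-M_2}(q)_{M_2-M_3}(q)_{M_3-M_4}(q)_{2M_4}}.
\]

\begin{thm}\label{new}
For all $x$ and $y$,
\[
\sum_{n,k\ge0}\frac{x^ny^kq^{n^2-nk+k^2}}{(q)_n}\gauss{2n}{k}
=\br{x^{M_1+M_4}y^{M_2+M_3}}.
\]
\end{thm}

The closest earlier work is \cite[Section~2.3]{FFW}. There, three of the four
products in Theorem~\ref{main} are written as quadruple sums of this shape, by way
of characters of the Virasoro minimal model $M(3,14)$, and these formulas are
presented as different from those of \cite{ASW}. Foda and Zhu
\cite[Section~4.5]{FZ} noticed from series expansions that certain refinements of
the two kinds of sum agree. For other transformations of $A_2$ sums, see
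\cite{HLOP}. What we add is the direct passage from double to quadruple sums, and
the relations of Section~\ref{sum} that yield $S_2$, $S_3$ and $S_4$. The argument
is particular to modulus~$7$. It neither uses nor reproves the formulas of
\cite{CW} for cylindric partitions with bounded entries.

The only results that we quote are the $q$-binomial theorem and the
$q$-Vandermonde sum \cite[(3.3.6), (3.3.10)]{AndBook}: for integers $k,A,B\ge0$,
\begin{align}
\frac{(z;q)_k}{(q)_k}&=\sum_{i+j=k}\frac{(-z)^iq^{i(i-1)/2}}{(q)_i(q)_j},
\label{bin}\\
\gauss{A+B}{k}&=\sum_{i+j=k}q^{(A-i)j}\gauss Ai\gauss Bj.\label{van}
\end{align}
By analytic continuation we may assume that $0<q<1$. Then $1/(q)_n$ and
$\gauss nk$ lie between $0$ and $1/(q)_\infty$, and the quadratic exponents make
all series below converge absolutely.

Section~\ref{prod} evaluates four quadruple sums by classical arguments.
Section~\ref{sum} proves Theorem~\ref{new} and then Theorem~\ref{main}.

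\section{Quadruple sums and the product side}\label{prod}

For $r\in\mathbb Z$, let $\alpha_r=\varepsilon_rq^{r(r-1)/6}$, where
$\varepsilon_r=1,1,0,-1,-1,0$ for $r\equiv0,1,2,3,4,5\pmod 6$ respectively. Then
\begin{equation}\label{sym}
\alpha_{1-r}=\alpha_r,\qquad \alpha_{-1-r}=-q^r\alpha_{r-1}.
\end{equation}
For $u,v\in\mathbb Z$, let $f(u,v)=1/((q)_u(q)_v)$, so that
$(1-q^u)f(u,v)=f(u-1,v)$. Sums over $u$ and $v$ run over nonnegative integers.

The first identity below is Schur's finite pentagonal number theorem \cite{Sch}.
Split according to the parity of $L$, it gives Slater's Bailey pairs A(1) and A(2)
\cite{Sl}.

\begin{lem}\label{seed}
For every integer $L\ge0$,
\[
\sum_{u+v=L}\alpha_{u-v}f(u,v)=\frac1{(q)_L},\qquad
\sum_{u+v=L}\alpha_{u-v-1}f(u,v)=\frac1{(q)_{L-1}}.
\]
\end{lem}

\begin{proof}
Call the first sum $U_L$, so that $U_{-1}=0$ and $U_0=1$. By \eqref{sym},
$q^u\alpha_{u-v-1}$ changes sign when $u$ and $v$ are exchanged. Hence
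\begin{equation}\label{zero}
\sum_{u+v=L}q^u\alpha_{u-v-1}f(u,v)=0.
\end{equation}
Subtracting \eqref{zero} from the second sum turns that sum into $U_{L-1}$.
Next, $(1-q^{u+v})f(u,v)=f(u-1,v)+q^uf(u,v-1)$, so for $L\ge1$,
\[
(1-q^L)U_L=\sum_{u+v=L-1}(\alpha_{u-v+1}+q^u\alpha_{u-v-1})f(u,v)=U_{L-1},
\]
by \eqref{zero} and $\alpha_{u-v+1}=\alpha_{v-u}$. Thus $U_L=1/(q)_L$.
\end{proof}

The $\alpha_r$ are the coefficients in the quintuple product identity. For
completeness we include its usual proof by functional equations (see \cite{Co}).

\begin{lem}\label{quint}
For $z\ne0$, let $Q(z;q)=(q,-z,-q/z;q)_\infty(qz^2,q/z^2;q^2)_\infty$. Then
$Q(z;q)=\sum_{r\in\mathbb Z}\alpha_rz^r$.
\end{lem}

\begin{proof}
The product satisfies $zQ(1/z;q)=Q(z;q)$ and $Q(q/z;q)=-q^{-1}z^2Q(z;q)$, so its
Laurent coefficients $c_r$ satisfy the relations \eqref{sym}. These force
$c_{-1}=0$, $c_1=c_0$ and $c_{r+2}=-q^rc_{r-1}$, whence $c_r=c_0\alpha_r$. Letting
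$L\to\infty$ in $U_L+U_{L+1}=1/(q)_L+1/(q)_{L+1}$ gives
$\sum_r\alpha_r=2(q)_\infty$. Also $Q(1;q)=2(q)_\infty$, because
$(-q;q)_\infty(q;q^2)_\infty=1$. So $c_0=1$.
\end{proof}

Replacing $q$ by $q^7$ multiplies $\alpha_r$ by $q^{r^2-r}$. Therefore
\begin{equation}\label{P}
P_s:=\frac1{(q)_\infty}\sum_{r\in\mathbb Z}\alpha_rq^{r^2+(s-1)r}
=\frac{Q(q^s;q^7)}{(q)_\infty}.
\end{equation}
Put $\theta_i=\theta_{7-i}=(q^i,q^{7-i};q^7)_\infty$, so that
$(q)_\infty=(q^7;q^7)_\infty\theta_1\theta_2\theta_3$. We have
$Q(1;q^7)=2(q^7;q^7)_\infty$. Since
$(z,q/z;q)_\infty Q(z;q)=(q,z^2,q/z^2;q)_\infty$, we also have
$Q(q^s;q^7)=(q^7;q^7)_\infty\theta_{2s}/\theta_s$ for $s=1,2,3$. Hence
\begin{equation}\label{products}
P_0=\frac2{\theta_1\theta_2\theta_3},\qquad
P_1=\frac1{\theta_1^2\theta_3},\qquad
P_2=\frac1{\theta_1\theta_2^2},\qquad
P_3=\frac1{\theta_2\theta_3^2}.
\end{equation}

We now turn to the quadruple sums. For an integer $L\ge0$, let
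\[
H_L=\sum_{\substack{M\in\mathcal M\\2M_4=L}}
\frac{q^{M_1^2+M_2^2+M_3^2+M_4^2}}{(q)_{M_1-M_2}(q)_{M_2-M_3}(q)_{M_3-M_4}},
\]
and let $K_L$ be the same sum with an extra factor $q^{-M_1-M_2}$ in the summand.
The next lemma is an instance of the Bailey chain \cite{And84} and the Bailey
lattice \cite{AAB}. For negative linear terms of this kind, compare \cite{BP}.

\begin{lem}\label{chain}
For every $r\in\mathbb Z$,
\[
\sum_{u-v=r}H_{u+v}f(u,v)=\frac{q^{r^2}}{(q)_\infty},\qquad
\sum_{u-v=r}K_{u+v}f(u,v)=\frac{q^{r^2}(q^{-r}+1+q^r)}{(q)_\infty}.
\]
\end{lem}

\begin{proof}
Put $g(u,v)=q^{uv}f(u,v)$. We use the Durfee rectangle identities
\begin{equation}\label{durfee}
\sum_{i\ge0}\frac{g(u-i,v-i)}{(q)_i}=f(u,v),\qquad
\sum_{u-v=r}g(u,v)=\frac1{(q)_\infty}.
\end{equation}
The first is \eqref{van} with $A=u$, $k=v$ and $B\to\infty$, and reads $0=0$ if
$u$ or $v$ is negative. The second is the limit of the first as $u,v\to\infty$
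with $u-v=r$.

In both sums of the lemma, introduce the integers $u_i=M_i+r/2$ and $v_i=M_i-r/2$.
Then $(u_4,v_4)=(u,v)$, $M_i-M_{i+1}=u_i-u_{i+1}$ and $M_i^2=u_iv_i+r^2/4$.
Summing over $u_4$ and then over $u_3$ by \eqref{durfee} reduces the first sum to
\begin{equation}\label{two}
q^{r^2}\sum_{u_1}q^{u_1v_1}\sum_{u_2}\frac{g(u_2,v_2)}{(q)_{u_1-u_2}}.
\end{equation}
By \eqref{durfee} again, this is $q^{r^2}\sum_{u_1}g(u_1,v_1)=q^{r^2}/(q)_\infty$.

The second sum reduces to \eqref{two} with an extra factor $q^{-r-v_1-v_2}$.
For $u-v=r$ we have
\begin{equation}\label{split}
q^{-v}g(u,v)=g(u-1,v)+q^rg(u,v).
\end{equation}
So the sum over $u_2$, with the factor $q^{-v_2}$ included, equals
$f(u_1-1,v_1)+q^rf(u_1,v_1)$. Using \eqref{split} once more, we are left with
\begin{multline*}
q^{r^2-r}\sum_{u_1}\bigl(g(u_1-1,v_1)+q^{r-v_1}g(u_1,v_1)\bigr)\\
=q^{r^2-r}\sum_{u_1}\bigl((1+q^r)g(u_1-1,v_1)+q^{2r}g(u_1,v_1)\bigr)
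=\frac{q^{r^2-r}(1+q^r+q^{2r})}{(q)_\infty},
\end{multline*}
as required.
\end{proof}

Pairing each identity of Lemma~\ref{seed} with each identity of Lemma~\ref{chain}
gives four evaluations. The three that give a single product are due to Feigin,
Foda and Welsh \cite{FFW}.

\begin{proposition}\label{four}
We have
\begin{align*}
\br{1}&=P_1,&\br{q^{-M_1-M_2}}&=P_0+P_1+P_2,\\
\br{q^{M_1+M_2+M_3+M_4}}&=P_3,&\br{q^{M_3+M_4}}&=P_2.
\end{align*}
\end{proposition}

\begin{proof}
The sums in the first row are $\sum_LH_L/(q)_L$ and $\sum_LK_L/(q)_L$. Expand
$1/(q)_L$ by Lemma~\ref{seed}, and sum the terms with $u-v=r$ by
Lemma~\ref{chain}. By \eqref{P}, the results are $P_1$ and $P_0+P_1+P_2$.

In the second row, replace every $M_i$ by $M_i-\frac12$ and use the second
identity of Lemma~\ref{seed} in the same way:
\begin{align*}
\br{q^{M_1+M_2+M_3+M_4}}&=\sum_L\frac{q^{-1}H_L}{(q)_{L-1}}
=\frac1{(q)_\infty}\sum_r\alpha_{r-1}q^{r^2-1},\\
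\br{q^{M_3+M_4}}&=\sum_L\frac{K_L}{(q)_{L-1}}
=\frac1{(q)_\infty}\sum_r\alpha_{r-1}q^{r^2}(q^{-r}+1+q^r).
\end{align*}
By \eqref{sym}, $\alpha_{r-1}(1+q^r)$ is an odd function of $r$, so only the term
$q^{-r}$ contributes to the last sum. Replacing $r$ by $r+1$ gives $P_3$ and $P_2$.
\end{proof}

\section{The sum side}\label{sum}

Both sides of Theorem~\ref{new} equal the same triple sum. Write
\[
E=n^2+a^2+b^2+ab-na.
\]

\begin{proof}[Proof of Theorem~\ref{new}]
For an integer $e\ge0$, expanding by \eqref{van} with $A=n+e$, $B=n$ and
$(i,j)=(a,b)$ gives
\begin{equation}\label{2to3}
\sum_{n,k\ge0}\frac{x^ny^kq^{n^2-nk+k^2}}{(q)_n}\gauss{2n+e}{k}
=\sum_{n,a,b\ge0}\frac{x^ny^{a+b}q^{E+eb}}{(q)_b(q)_{n-b}}\gauss{n+e}{a}.
\end{equation}
On $\mathcal M$, we use from now on the integer coordinates
\[
n=M_1+M_4,\qquad a=M_3+M_4,\qquad b=M_2-M_4,\qquad m=2M_4.
\]
The numbers $M_1-M_2$, $M_2-M_3$, $M_3-M_4$, $2M_4$, which range freely over the
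nonnegative integers, become $n-b-m$, $b-a+m$, $a-m$, $m$. Moreover
\[
M_1^2+M_2^2+M_3^2+M_4^2=E+(n-b-m)(a-m).
\]
Thus, if $\varphi$ depends only on $n$, $a$ and $b$, then by \eqref{van},
\begin{equation}\label{4to3}
\begin{split}
\br\varphi&=\sum_{n,a,b\ge0}\frac{\varphi\,q^E}{(q)_b(q)_{n-b}}
\sum_mq^{(n-b-m)(a-m)}\gauss{n-b}{m}\gauss{b}{a-m}\\
&=\sum_{n,a,b\ge0}\frac{\varphi\,q^E}{(q)_b(q)_{n-b}}\gauss na.
\end{split}
\end{equation}
For $\varphi=x^ny^{a+b}=x^{M_1+M_4}y^{M_2+M_3}$, this is \eqref{2to3} with $e=0$.
\end{proof}

This already evaluates $S_1$ and $S_5$. To reach the other three sums, let
$D_e(s,t)$ be the left side of \eqref{2to3} at $x=q^s$, $y=q^t$. Then
$S_1,\ldots,S_5$ are $D_0(1,1)$, $D_0(0,1)$, $D_1(1,0)$, $D_1(0,1)$, $D_0(0,0)$.
The symmetry in the next proof is implicit in \cite{ASW}; see also
\cite[Section~2.1]{W23}.

\begin{lem}\label{rel}
We have
\[
S_2=S_3,\qquad D_0(-1,1)=S_3+S_4,\qquad D_0(-1,0)=S_3+S_4+S_5.
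\]
\end{lem}

\begin{proof}
Expanding $\gauss{2n+e}{k}=(q^{2n+e-k+1};q)_k/(q)_k$ by \eqref{bin} gives
\[
D_e(s,t)=\sum_{n,j,i\ge0}
\frac{(-1)^iq^{n^2-nj+j^2+sn+tj+i(n+j+e+t)+i(i+1)/2}}{(q)_n(q)_j(q)_i}.
\]
Exchanging $n$ and $j$ shows that $D_e(s,t)=D_{e+t-s}(t,s)$ whenever $e+t-s\ge0$.
In particular, $S_2=S_3$ and $D_0(-1,1)=D_2(1,-1)$.

In the difference $D_0(-1,0)-D_0(0,0)$, cancel the factor $1-q^n$ against $(q)_n$
and replace $n$ by $n+1$. This gives
\[
D_0(-1,0)-S_5=\sum_{n,k\ge0}\frac{q^{n^2-nk+k^2+n-k}}{(q)_n}\gauss{2n+2}{k}
=D_2(1,-1).
\]
Finally, insert $\gauss{2n+2}{k}=q^k\gauss{2n+1}{k}+\gauss{2n+1}{k-1}$ in this sum.
The first term gives $S_3$, and the second gives $S_4$ once $k$ is replaced by
$k+1$. So $D_2(1,-1)=S_3+S_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{products}, we must show that
\[
S_1=P_3,\qquad S_2=S_3=\tfrac12P_0,\qquad S_4=P_2,\qquad S_5=P_1.
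\]
Theorem~\ref{new} with $x=y=q$ and with $x=y=1$, together with
Proposition~\ref{four}, gives $S_1=P_3$ and $S_5=P_1$. Next, by \eqref{2to3},
\[
S_3=\sum_{n,a,b\ge0}\frac{q^{E+n+b}}{(q)_b(q)_{n-b}}\gauss{n+1}{a}.
\]
In this sum, replace $(n,b)$ either by $(n-1,b)$ or by $(n-1,b-1)$. The exponent
becomes $E+a+b-n$ or $E-n-b$ respectively, so \eqref{4to3} gives
\begin{align*}
S_3&=\br{q^{a+b-n}(1-q^{n-b})}=D_0(-1,1)-\br{q^{M_3+M_4}},\\
S_3&=\br{q^{-n-b}(1-q^b)}=\br{q^{-M_1-M_2}}-D_0(-1,0).
\end{align*}
By Lemma~\ref{rel} and Proposition~\ref{four}, these two equations read
\[
S_3=S_3+S_4-P_2,\qquad S_3=P_0+P_1+P_2-S_3-S_4-S_5.
\]
The first says that $S_4=P_2$, and the second then says that $2S_3=P_0$. Since
$S_2=S_3$ by Lemma~\ref{rel}, all five identities hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} A.K. Agarwal, G.E. Andrews and D.M. Bressoud, The Bailey lattice,
J. Indian Math. Soc. 51 (1987), 57--73.

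\bibitem{AndBook} G.E. Andrews, The Theory of Partitions, Addison-Wesley, 1976.

\bibitem{And84} G.E. Andrews, Multiple series Rogers--Ramanujan type identities,
Pacific J. Math. 114 (1984), 267--283.

\bibitem{ASW} G.E. Andrews, A. Schilling and S.O. Warnaar, An $A_2$ Bailey lemma
and Rogers--Ramanujan-type identities, J. Amer. Math. Soc. 12 (1999), 677--702.

\bibitem{BP} A. Berkovich and P. Paule, Variants of the Andrews--Gordon
identities, Ramanujan J. 5 (2001), 391--404.

\bibitem{Bor} A. Borodin, Periodic Schur process and cylindric partitions,
Duke Math. J. 140 (2007), 391--468.

\bibitem{Br} D.M. Bressoud, An easy proof of the Rogers--Ramanujan identities,
J. Number Theory 16 (1983), 235--241.

\bibitem{CNTW} S. Chern, T. Nguyen, C. Tran and T. Wakhare, The bivariate
generating function for cylindric partitions of rank three, arXiv:2610.40079.

\bibitem{Co} S. Cooper, The quintuple product identity, Int. J. Number Theory 2
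(2006), 115--161.

\bibitem{CW} S. Corteel and T. Welsh, The $A_2$ Rogers--Ramanujan identities
revisited, Ann. Comb. 23 (2019), 683--694. arXiv:1905.08343.

\bibitem{FFW} B. Feigin, O. Foda and T. Welsh, Andrews--Gordon type identities
from combinations of Virasoro characters, Ramanujan J. 17 (2008), 33--52.
arXiv:math-ph/0504014.

\bibitem{FZ} O. Foda and R.-D. Zhu, Closed form fermionic expressions for the
Macdonald index, arXiv:1912.01896.

\bibitem{HLOP} Y. Huang, K. Lau, K. Ono and P. Paule, Algebraic geometric
framework of Rogers--Ramanujan identities, arXiv:2608.15219.

\bibitem{KR} S. Kanade and M.C. Russell, Completing the $A_2$
Andrews--Schilling--Warnaar identities, arXiv:2203.05690.

\bibitem{Sch} I. Schur, Ein Beitrag zur additiven Zahlentheorie und zur Theorie
der Kettenbr\"uche, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1917), 302--321.

\bibitem{Sl} L.J. Slater, A new proof of Rogers's transformations of infinite
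series, Proc. London Math. Soc. (2) 53 (1951), 460--475.

\bibitem{W06} S.O. Warnaar, Hall--Littlewood functions and the $A_2$
Rogers--Ramanujan identities, Adv. Math. 200 (2006), 403--434.

\bibitem{W23} S.O. Warnaar, The $A_2$ Andrews--Gordon identities and cylindric
partitions, arXiv:2111.07550.

\bibitem{WT} S.O. Warnaar, An $A_2$ Bailey tree and $A_2^{(1)}$
Rogers--Ramanujan-type identities, arXiv:2303.09069.

\end{thebibliography}

\end{document}
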